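\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newcommand{\N}{\mathbb{Z}_{\geq0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\0}{\bm{0}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\m}{\bm{m}}
\newcommand{\br}{\bm{r}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
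\newcommand{\X}{\bm{X}}
\newcommand{\bN}{\bm{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hh}{\mathsf{h}}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{Algebraic independence of the partial derivatives of entire functions generated by arbitrary lacunary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ide and Tanaka used nondegenerate linear recurrences with nonnegative coefficients to construct entire functions of several variables whose partial derivatives at algebraic points are algebraically independent. We replace the recurrence by an arbitrary sequence of integers with Hadamard gaps and determine exactly when the independence holds. The same criterion is proved for a wide class of recurrences with coefficients of any sign. In Section~\ref{sec:2} we reduce the problem to two theorems on lacunary sums and products of values of rational functions. The first, proved in Section~\ref{sec:3} by the Subspace Theorem, says that algebraic dependence among such numbers forces a linear or a monomial relation. The second, proved in Section~\ref{sec:4}, identifies the sequences admitting such a relation. No functional equation is assumed.
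\end{abstract}

\section{Introduction and the main results}\label{sec:1}

Proofs of the algebraic independence of values of lacunary series usually depend on one of two features: gaps large enough for Liouville's argument, or a functional equation suitable for Mahler's method. Neither is at hand for exponents such as $\lfloor\pi^k\rfloor$. The aim of this paper is to show that neither is needed for the entire functions introduced by Ide and Tanaka~\cite{IT}, and to find all the exceptions.

We begin with the earlier results. Let $a$ be an algebraic number with $0<|a|<1$. For each of the series $\sum a^{k!}x^k$ and $\sum a^{d^k}x^k$, where $d\geq2$ is an integer, Nishioka~\cite{N86,N96} proved the algebraic independence of all the derivatives at all nonzero algebraic points. Later work concerns sequences of nonnegative integers, not all zero, with
\[
R_{k+n}=c_1R_{k+n-1}+\cdots+c_nR_k,\qquad c_1,\ldots,c_n\in\N,\quad c_n\neq0,
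\]
under the following condition.
\begin{itemize}
\item[(ND)] The polynomial $X^n-c_1X^{n-1}-\cdots-c_n$ does not vanish at $\pm1$, no quotient of two of its distinct roots is a root of unity, and $\{R_k\}$ is not geometric.
\end{itemize}
Tanaka treated the product $\prod(1-a^{R_k}y)$ away from its zeros (see \cite[Section~1]{IT}). Ide~\cite{Ide1} included the zeros and a second variable, and later treated families of such functions~\cite{Ide2}.

The functions of Ide and Tanaka have any number $s\geq1$ of variables $\y=(y_1,\ldots,y_s)$. Throughout the paper $a_1,\ldots,a_s$ are algebraic numbers with $0<|a_i|<1$, and $\{R_k\}_{k\geq0}$ is a sequence of nonnegative integers. Put
\begin{gather*}
G_i(y)\coloneqq\prod_{k=0}^\infty(1-a_i^{R_k}y),\qquad H_i(y)\coloneqq\sum_{k=0}^\infty\frac{a_i^{R_k}}{1-a_i^{R_k}y},\\
G(\y)\coloneqq\prod_{i=1}^sG_i(y_i),\qquad H(\y)\coloneqq\sum_{k=0}^\infty\prod_{i=1}^s\frac{a_i^{R_k}}{1-a_i^{R_k}y_i},\qquad\Theta\coloneqq GH.
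\end{gather*}
Let $N_{i,\beta}$ be the order of $G_i$ at $\beta$. For $\bbeta\in\Qbar^s$, let $\cM_{\bbeta}$ be the set of $\m\in\N^s$ with $m_i\geq N_{i,\beta_i}$ for all $i$. A superscript $(\m)$ denotes the partial derivative of order $\m$. The main theorem of \cite{IT} states that the numbers
\begin{equation}\label{eq:family}
\Theta^{(\m)}(\bbeta)\qquad(\bbeta\in\Qbar^s,\ \m\in\cM_{\bbeta})
\end{equation}
are algebraically independent if (ND) holds and $a_1,\ldots,a_s$ are multiplicatively independent.

That proof uses Mahler's method. The recent general forms of the method, due to Adamczewski and Faverjon~\cite{AF} and to Brechler~\cite{Br}, still require a functional equation under a fixed monomial transformation. For a general sequence with Hadamard gaps, the closest result known to us is the transcendence of $\sum a^{R_k}$, which Corvaja and Zannier~\cite{CZ1} derived from the Subspace Theorem.

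We consider the following two conditions.
\begin{itemize}
\item[(HG)] $\liminf_{k\to\infty}R_{k+1}/R_k>1$.
\item[(LR)] $\{R_k\}$ is a linear recurrence with rational coefficients, $R_k\asymp k^d\rho^k$ for some $\rho>1$ and $d\in\N$, and
\begin{equation}\label{eq:gap}
\min_{k'\neq k}|R_k-R_{k'}|\to\infty\qquad(k\to\infty).
\end{equation}
\end{itemize}
Each of them implies \eqref{eq:gap} and the sparseness condition
\begin{itemize}
\item[(SP)] The number of $k$ with $x\leq R_k+1\leq2x$ is bounded for $x\geq1$.
\end{itemize}
We call $\{R_k\}$ \emph{quasi-geometric} if there are integers $l\geq1$ and $c\geq2$ such that $R_{k+l}-cR_k$ has period $l$ for all large $k$. Equivalently, each subsequence $\{R_{j+nl}\}_{n\geq0}$ is eventually of the form $u_jc^n+e_j$ with $u_j,e_j\in\Q$.

Our strategy is as follows. We cut each sum or product at $R_k\approx\nu$. The initial part has height $O(\nu)$, and the tail is a series in $S$-units. The Subspace Theorem gives two statements of linear disjointness for such series, one from the numbers of height $O(\nu)$ and one from the values under study. Used at all scales $\nu$ together, they take the place of Kubota's criteria~\cite{Ku} in Mahler's method. It remains to decide when a single sum or product is algebraic. Its tails are then rational functions of $S$-units. A multiplicity estimate shows that the exponents lie on finitely many lines, and a recurrence argument makes them quasi-geometric.

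\begin{mainthm}\label{thm:main}
Suppose that $\{R_k\}$ satisfies {\rm(HG)} or {\rm(LR)}. Then the numbers \eqref{eq:family} are algebraically independent if and only if $a_1,\ldots,a_s$ are multiplicatively independent and $\{R_k\}$ is not quasi-geometric.
\end{mainthm}

This contains the main theorem of \cite{IT}. Indeed, under (ND) the companion matrix of the recurrence is primitive, so that $R_k\sim C\rho^k$ with $C>0$ and $\rho>1$ by the Perron--Frobenius theorem. Moreover (ND) allows no root of $X^l-1$ and at most one root of $X^l-c$ among the characteristic roots, so that a quasi-geometric sequence would be geometric.

The growth assumption in (LR) holds for every nondecreasing linear recurrence not bounded by a polynomial. Given that assumption, \eqref{eq:gap} follows from the Skolem--Mahler--Lech theorem if no quotient of distinct characteristic roots is a root of unity. Thus every nondecreasing nondegenerate recurrence of exponential growth is covered, with or without a dominant root.

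If the $R_k$ are distinct, then $N_{i,\beta}\leq1$, and we obtain the following.

\begin{cor}\label{cor:perfect}
Suppose that $\{R_k\}$ satisfies {\rm(HG)} or {\rm(LR)}, has distinct terms, and is not quasi-geometric. Let $a_1,\ldots,a_s$ be multiplicatively independent and put $\Xi\coloneqq\partial^s\Theta/\partial y_1\cdots\partial y_s$. Then the numbers $\Xi^{(\m)}(\bbeta)$ $(\bbeta\in\Qbar^s,\ \m\in\N^s)$ are algebraically independent.
\end{cor}

\begin{ex}
Let $a_i=1/p_i$ with distinct primes $p_i$. For $R_k=\lfloor\theta^k\rfloor$ with real $\theta>1$, the numbers \eqref{eq:family} are algebraically independent exactly when $\theta\notin\Z$. Indeed, in the quasi-geometric case $c=\theta^l$ and $u_1=\theta$, so that $\theta$ is a rational algebraic integer. The independence also holds for
\[
R_k=2^k+k,\quad k2^k,\quad 2^k+3^k,\quad k!,\quad 3\cdot5^k+(3+4\sqrt{-1})^k+(3-4\sqrt{-1})^k,
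\]
none of which satisfies (ND). It fails for $2^k+1$ and for $2^k+(-1)^k$.
\end{ex}

\begin{rem}
The criterion is false without some such hypotheses. Let $s=1$, $a=a_1$, and $\sigma(b)\coloneqq\sum b^{R_k}$. If $R_k=k$, then $\Theta(0)=\sigma(a)$ is algebraic. Next let $\{R_k\}$ be the recurrence interlacing $F_n$, $F_n+1$, $F_n+3$, where $F_n$ are the Fibonacci numbers. Only \eqref{eq:gap} fails in (LR), and $\Theta(0)=0$ for the real root $a$ of $1+X+X^3$. Finally, the union of $\{2^n\}$ and $\{3^n\}$ satisfies (SP) and \eqref{eq:gap}. Here $\sigma(a)-\sigma(a^2)-\sigma(a^3)+\sigma(a^6)$ is algebraic, and so $\Theta(0),\ldots,\Theta^{(5)}(0)$ are algebraically dependent.

We do not classify the exceptions under (SP) alone, although Remark~\ref{rem:sparse} gives a sufficient condition for independence. Nor do we settle the nonmonotone recurrences that violate the growth assumption in (LR).
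\end{rem}

The sufficiency in Main Theorem~\ref{thm:main} comes from the next result. Let $\cB$ be the set of $\beta\in\Qbar$ with $N_{i,\beta}=0$ for all $i$.

\begin{thm}\label{thm:H}
Suppose that $\{R_k\}$ satisfies {\rm(HG)} or {\rm(LR)} and is not quasi-geometric, and that $a_1,\ldots,a_s$ are multiplicatively independent. Then the numbers
\[
G_i(\beta)\quad(\beta\in\cB\setminus\{0\}),\qquad H_i^{(m)}(\beta)\quad(\beta\in\cB,\ m\geq0)\qquad(1\leq i\leq s),
\]
together with $H^{(\m)}(\bbeta)$ $(\bbeta\in\cB^s,\ \m\in\N^s)$ if $s\geq2$, are algebraically independent.
\end{thm}

This in turn follows from two general theorems. We write $\ba^n\coloneqq(a_1^n,\ldots,a_s^n)$ for a scalar $n$, and $\ba^{\m}\coloneqq\prod a_i^{m_i}$ for a vector $\m$. Consider functions in $\Qbar(\X)=\Qbar(X_1,\ldots,X_s)$ which are regular at $\0$ and at every $\ba^{R_k}$. Such a function $\phi$ is a \emph{summand} if $\phi(\0)=0$. Such a function $\psi$ is a \emph{factor} if $\psi(\0)=1$ and $\psi(\ba^{R_k})\neq0$ for all $k$.

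\begin{thm}\label{thm:relations}
Suppose that $\{R_k\}$ satisfies {\rm(SP)}. Let $\phi_1,\ldots,\phi_p$ be summands and $\psi_1,\ldots,\psi_q$ factors. If the numbers
\[
\sum_{k=0}^\infty\phi_i(\ba^{R_k})\quad(1\leq i\leq p),\qquad\prod_{k=0}^\infty\psi_j(\ba^{R_k})\quad(1\leq j\leq q)
\]
are algebraically dependent, then a nontrivial $\Qbar$-linear combination of the sums, or a nontrivial product of integral powers of the products, is algebraic.
\end{thm}

Note that $a_1,\ldots,a_s$ may be multiplicatively dependent in Theorem~\ref{thm:relations}.

\begin{thm}\label{thm:trans}
Suppose that $\{R_k\}$ satisfies {\rm(HG)} or {\rm(LR)} and that $a_1,\ldots,a_s$ are multiplicatively independent. If $\sum\phi(\ba^{R_k})$ is algebraic for a summand $\phi\neq0$, or $\prod\psi(\ba^{R_k})$ is algebraic for a factor $\psi\neq1$, then $\{R_k\}$ is quasi-geometric.
\end{thm}

\section{Proof of Main Theorem \ref{thm:main}}\label{sec:2}

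In this section we assume Theorems~\ref{thm:relations} and \ref{thm:trans}, whose proofs occupy Sections~\ref{sec:3} and \ref{sec:4}.

\subsection{Preparation for the proof of Main Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Put $u_{\beta,m}(X)\coloneqq m!\,(X/(1-\beta X))^{m+1}$. The numbers $H_i^{(m)}(\beta)$ and $H^{(\m)}(\bbeta)$ are the sums attached to the summands $u_{\beta,m}(X_i)$ and $\prod_iu_{\beta_i,m_i}(X_i)$. Since $u_{\beta,m}(1/Y)=m!\,(Y-\beta)^{-m-1}$, the functions $u_{\beta,m}$ and $1$ are linearly independent. So are their products in $s$ separate variables, and hence so are the summands occurring in the theorem. The number $G_i(\beta)$ is the product attached to the factor $1-\beta X_i$, and these factors with $\beta\neq0$ are multiplicatively independent. By Theorem~\ref{thm:relations}, an algebraic relation would give an algebraic sum with a summand $\phi\neq0$ or an algebraic product with a factor $\psi\neq1$. This contradicts Theorem~\ref{thm:trans}.
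\end{proof}

\subsection{Proof of Main Theorem \ref{thm:main}}

\begin{proof}[Proof of the sufficiency]
We shift the sequence, as in \cite{Ide1} and \cite[Section~2]{IT}. It is enough to treat $\bbeta\in B^s$ for a finite set $B\subset\Qbar$. Choose $k_0$ such that $a_i^{R_k}\beta\neq1$ for all $i$, all $k\geq k_0$, and all $\beta\in B$. A tilde marks the functions formed with $\{R_{k+k_0}\}_{k\geq0}$. Theorem~\ref{thm:H} applies to them at the points of $B$. We have $G_i=P_i\wG_i$, where $P_i\in\Qbar[y]$ has order $N_{i,\beta}$ at each $\beta\in B$, and $\wG_i'=-\wG_i\wH_i$.

Let $s\geq2$, and let $K_0$ be generated over $\Qbar$ by all $\wG_i(\beta)$ and $\wH_i^{(m)}(\beta)$ with $\beta\in B$. It contains all the derivatives of $G$ and $\wG$ at the points of $B^s$. We have $\Theta=G\wH+P\wG$ for some $P\in\Qbar[\y]$. With $\bN\coloneqq(N_{i,\beta_i})_i$, the Leibniz rule gives
\[
\Theta^{(\m+\bN)}(\bbeta)\in\binom{\m+\bN}{\m}G^{(\bN)}(\bbeta)\,\wH^{(\m)}(\bbeta)+K_0+\sum_{\bmu\leq\m,\ \bmu\neq\m}K_0\,\wH^{(\bmu)}(\bbeta).
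\]
As $G^{(\bN)}(\bbeta)\neq0$, this is an invertible triangular substitution. The $\wH^{(\m)}(\bbeta)$ are algebraically independent over $K_0$, and therefore so are the $\Theta^{(\m+\bN)}(\bbeta)$.

If $s=1$, then $\Theta=-G'$. Hence $\Theta^{(m+N_{1,\beta})}(\beta)$ is a nonzero algebraic multiple of $\wG(\beta)\wH^{(m)}(\beta)$ plus a polynomial over $\Qbar$ in $\wG(\beta)$ and the $\wH^{(\mu)}(\beta)$ with $\mu<m$. We conclude in the same way, over the field generated by the $\wG(\beta)$.
\end{proof}

\begin{proof}[Proof of the necessity]
With $\sigma(b)=\sum b^{R_k}$, we have near the origin
\[
H(\y)=\sum_{\m\in\N^s}\sigma(\ba^{\m+(1,\ldots,1)})\,\y^{\m},\qquad\log G_i(y)=-\sum_{m\geq1}\sigma(a_i^m)\frac{y^m}{m}.
\]
Let $D_M$ be the transcendence degree of the numbers $\sigma(\ba^{\m})$ with $\m\in\{1,\ldots,M\}^s$. The $M^s$ numbers $\Theta^{(\m)}(\0)$ with $0\leq m_i<M$ belong to \eqref{eq:family}. Their transcendence degree is at most $D_M+sM$, and at most $D_M$ if $s=1$. Thus it suffices to find $\varepsilon>0$ with $D_M\leq(1-\varepsilon)M^s$ for arbitrarily large $M$.

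If $a_1,\ldots,a_s$ are multiplicatively dependent, then $\ba^{\m}$ takes only $O(M^{s-1})$ values, and we are done. Suppose next that $R_{k+l}=cR_k+d_k$ and $d_{k+l}=d_k$ for $k\geq k_0$. The series $\sigma_k(b)\coloneqq\sum_{n\geq0}b^{R_{k+nl}}$ $(k_0\leq k<k_0+l)$ satisfy $\sigma_k(b)=b^{R_k}+b^{d_k}\sigma_k(b^c)$. Hence, for algebraic $b$ with $0<|b|<1$, the $l+1$ numbers $\sigma(b),\sigma(b^c),\ldots,\sigma(b^{c^l})$ lie in $\Qbar+\sum_k\Qbar\,\sigma_k(b)$ and are linearly dependent modulo $\Qbar$. Take $M=c^{l+1}M'$. The sets $\{\m,c\m,\ldots,c^l\m\}$ with $\m\in\{1,\ldots,cM'\}^s$ and $c\nmid m_1$ are disjoint, and there are at least $M'^s$ of them. Therefore $D_M\leq M^s-M'^s$.
\end{proof}

\section{Proof of Theorem \ref{thm:relations}}\label{sec:3}

Applying the Subspace Theorem to truncated series in $S$-units is an idea of Corvaja and Zannier~\cite{CZ1,CZ2}. We combine it with the multiplier spaces of Steinmetz~\cite{St}, which Ru and Vojta~\cite{RV} used for moving targets. To avoid repeated passage to subsequences, we work in Robinson's field of asymptotic numbers~\cite{LR}.

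\subsection{Preparation for the proof of Theorem \ref{thm:relations}}\label{sec:3.1}

Let $\K\subset\C$ be a number field containing $a_1,\ldots,a_s$, and let $U$ be the group which they generate. Let $S$ be a finite set of places, including the infinite ones, such that $U$ consists of $S$-units. We normalize the absolute values so that the product formula holds and $h(\x)=\sum_w\log\max(1,|x_1|_w,\ldots,|x_N|_w)$ is the absolute height. The absolute value $|\cdot|_{w_0}$ given by $\K\subset\C$ is a power of the usual one, and we extend it to $\C$.

Fix a nonprincipal ultrafilter $\cU$ on $\Z_{>0}$. For a set $X$, let ${}^*X\supset X$ be the set of sequences in $X$, two of them being identified if they agree on a member of $\cU$. Functions and relations extend termwise. Each $t\in{}^*\R$ has a limit $\st(t)\in[-\infty,\infty]$ along $\cU$, and is called finite or infinite accordingly. A \emph{scale} is a positive infinite $\nu\in{}^*\R$. We write $t=O(\nu)$ if $t/\nu$ is finite. Given a scale, put
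\[
v_w(z)\coloneqq\st\left(-\frac{\log|z|_w}{\nu}\right),\qquad v\coloneqq v_{w_0},\qquad\hh(\x)\coloneqq\st\left(\frac{h(\x)}{\nu}\right).
\]
The quotient
\[
\LL\coloneqq\{z\in{}^*\C\mid v(z)>-\infty\}\,/\,\{z\in{}^*\C\mid v(z)=\infty\}
\]
is a field containing $\C$, and $v$ is a nonarchimedean valuation of $\LL$, trivial on $\C$.

The elements of ${}^*\Qbar$ of finite degree with $\hh<\infty$ form an algebraically closed field $\overline F$. Liouville's inequality $\bigl|\log|z|\bigr|\leq\deg(z)h(z)$ for $z\neq0$ shows that $\overline F$ embeds in $\LL$. In other words, \emph{an equality in $\LL$ between elements of $\overline F$ holds in ${}^*\C$}. Put
\[
F\coloneqq\overline F\cap{}^*\K,\qquad\Gamma\coloneqq F\cap{}^*U,\qquad E\coloneqq\K(\Gamma).
\]
Let $\overline E$ be the algebraic closure of $E$ in $\overline F$, and $\hE$ the topological closure of $E$ in $\LL$. All these objects depend on $\nu$, but only up to factors bounded above and below.

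\begin{lem}[Subspace Theorem, see {\cite[Theorem 7.2.2]{BG}}]\label{lem:subspace}
For each $w\in S$, let $L_{w,1},\ldots,L_{w,D}$ be linearly independent linear forms in $D$ variables over $\K$. Put $|\z|_w\coloneqq\max_j|z_j|_w$. For any $\varepsilon>0$, the nonzero $\z\in\K^D$ with
\[
\prod_{w\in S}\prod_{j=1}^D\frac{|L_{w,j}(\z)|_w}{|\z|_w}<\Bigl(\prod_w|\z|_w\Bigr)^{-D-\varepsilon}
\]
lie in finitely many proper subspaces.
\end{lem}

\begin{lem}\label{lem:basis}
Let $\x\in F^N$, and let $z_1,\ldots,z_D$ be $\K$-linearly independent elements, each of the form $x_n\gamma$ with $\gamma\in\Gamma$. For any basis $z_1',\ldots,z_D'$ of their $\K$-span and any $w\in S$,
\[
\sum_jv_w(z_j')\leq\sum_jv_w(z_j)+D\,\hh(\x).
\]
\end{lem}

\begin{proof}
Take at $w$ the forms expressing the $z_j'$, and at the other places of $S$ the coordinates. The point $\z$ lies in no proper subspace defined over $\K$. Hence Lemma~\ref{lem:subspace} gives
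\[
\sum_j\log\left|\frac{z_j'}{z_j}\right|_w\geq-\sum_j\sum_{w'\in S}\log|z_j|_{w'}-D\sum_{w'\notin S}\log|\z|_{w'}-\varepsilon h(\z).
\]
The $S$-units $\gamma$ contribute nothing to the two sums on the right, so that the right-hand side is at least $-Dh(\x)-\varepsilon h(\z)$. Divide by $\nu$ and let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{lem:unit}
If $b_1u_1+\cdots+b_ru_r=0$ with $u_i\in\Gamma$ and $b_i\in F$ not all zero, then $\hh(u_i/u_j)\leq(r+2)\,\#S\cdot\hh(b_1,\ldots,b_r)$ for some $i\neq j$.
\end{lem}

\begin{proof}
Put $\eta\coloneqq\hh(b_1,\ldots,b_r)$. Take a minimal $\K$-linearly dependent subfamily of the nonzero terms, and two of its members $b_iu_i$ and $b_ju_j$. Omitting either gives a basis of the same space. By Lemma~\ref{lem:basis}, $|v_w(b_iu_i)-v_w(b_ju_j)|\leq r\eta$. Hence $|v_w(u_i/u_j)|\leq(r+2)\eta$ for every $w\in S$.
\end{proof}

For a finite set $\Delta$ with $1\in\Delta\subset\Gamma$, let $B_j(\Delta)$ be the $\K$-span of the products of $j$ elements of $\Delta$. Let $J(m)$ be the least $j\geq1$ with $2^j>(j+1)^m$. The product of two $\K$-subspaces of $F$ means the span of the products of their elements. The point of the next lemma is that the bound does not depend on $\Delta$.

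\begin{lem}\label{lem:key}
Let $\x\in F^N$ and $\#\Delta\leq m$. Let each of $Y_1,\ldots,Y_r$ be the $\K$-span of at most $N$ elements of the form $x_n\gamma$ with $\gamma\in\Gamma$. Assume that the sum $\sum_iY_iB_{J(m)}(\Delta)$ is direct. Then, for any $b_i\in Y_iB_1(\Delta)$ with $b_1\neq0$,
\[
v(b_1+\cdots+b_r)\leq v(b_1)+2rN\,\hh(\x).
\]
\end{lem}

\begin{proof}
Write $B_j=B_j(\Delta)$. Since $\dim B_0=1$ and $\dim B_j\leq(j+1)^m$, there is $j<J(m)$ with $\dim B_{j+1}\leq2D$, where $D\coloneqq\dim B_j$. The spaces $Z_i\coloneqq Y_iB_{j+1}$ have dimension at most $2ND$ and contain $b_iB_j$. Their sum $Z$ is direct.

The subspaces $\{z\in Z_i\mid v(z)\geq t\}$ $(t\in\R)$ form a finite chain. A basis of $Z_i$ containing a basis of each of them maximizes the sum of the valuations of its members. Call this maximum $\mu_i$, and choose such a basis for each $i$. Any two chains of subspaces admit a common adapted basis, so we may assume that the basis of $Z_1$ contains a basis $b_1e_1,\ldots,b_1e_D$ of $b_1B_j$.

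Put $b\coloneqq\sum b_i$ and replace each $b_1e_n$ by $be_n$. We still have a basis of $Z$, and its valuations have the sum $\sum\mu_i+D(v(b)-v(b_1))$. On the other hand, each $Z_i$ has a basis of elements $x_n\gamma$, whose valuations have sum at most $\mu_i$. Lemma~\ref{lem:basis} now gives $D(v(b)-v(b_1))\leq2rND\,\hh(\x)$.
\end{proof}

\subsection{Lemmas for proving Theorem \ref{thm:relations}}\label{sec:3.2}

\begin{lem}\label{lem:disjoint}
The subfields $F$ and $\hE$ of $\LL$ are linearly disjoint over $E$. In particular $F\cap\hE=E$.
\end{lem}

\begin{proof}
Let $x_1,\ldots,x_N\in F$ be linearly independent over $E$, and suppose that $\sum x_iz_i=0$ with $z_i\in\hE$ and $z_1\neq0$. Approximating the $z_i$, we find $P_i\in E$ with $P_1\neq0$ and
\[
v\Bigl(\sum x_iP_i\Bigr)>v(x_1P_1)+2N^2\hh(\x).
\]
Clearing denominators preserves this inequality, so we may assume that all $P_i$ lie in some $B_1(\Delta)$. This contradicts Lemma~\ref{lem:key} with $Y_i=\K x_i$.
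\end{proof}

Now assume (SP). Let $\cG\coloneqq\mathbb G_a^p\times\mathbb G_m^q$, with the group law written multiplicatively, and let $\Phi\coloneqq(\phi_1,\ldots,\phi_p,\psi_1,\ldots,\psi_q)$ be defined over $\K$. For real $t\geq1$ put
\begin{equation}\label{eq:AT}
A(t)\coloneqq\prod_{R_k<t}\Phi(\ba^{R_k}),\qquad T(t)\coloneqq\prod_{R_k\geq t}\Phi(\ba^{R_k}),\qquad\xi\coloneqq A(t)T(t)\in\cG(\C).
\end{equation}
The coordinates of $\xi$ are the numbers in Theorem~\ref{thm:relations}. They generate a ring $\K[\xi]\subset\C$.

\begin{lem}\label{lem:approx}
Let $\nu$ be a scale.
\begin{enumerate}
\item We have $A(\nu)\in\cG(F)$ and $T(\nu)\in\cG(\hE)$.
\item Given $c_1,\ldots,c_r\in\K[\xi]$, there is an integer $N$ with the following property. For every $W>0$ there is an integer $m$ such that, for every real $\delta>0$, one can find $\x\in F^N$, a set $\Delta\subset\Gamma$, and $\K$-linear combinations $c_i'$ of the elements $x_n\gamma$ $(\gamma\in\Delta)$ with
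\[
\hh(\x)\leq N\delta,\quad\#\Delta\leq m,\quad\hh(\gamma)\leq m\delta\ \ (\gamma\in\Delta),\quad v(c_i-c_i')\geq W\delta.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By (SP), $h(A(t))\ll\sum_{R_k<t}(R_k+1)\ll t$. Fix an integer $L\geq2$. In $T(t)$, omit the factors with $R_k\geq Lt$, and replace $\Phi$ in the others by its Taylor polynomial of degree $L$. By (SP), the error is $O_L(\max_i|a_i|^{Lt})$ and the number of remaining factors is bounded in terms of $L$. So the result is the value of one of finitely many polynomial maps over $\K$, depending on $L$ but not on $t$, at elements of $U$ of height $O(Lt)$. Taking $t=\nu$ proves (i).

For (ii), write $c_i=\sum_nx_nQ_{i,n}(T(t))$, where the $x_n$ are fixed monomials in the coordinates of $A(t)$ and the $Q_{i,n}$ are fixed polynomials over $\K$. The $x_n$ are bounded in absolute value. Adding entries $1$ to $\x$ if necessary, we may assume that it has $N$ entries and $h(\x)\leq Nt$. Take $L$ large in terms of $W$, replace $T(t)$ by the approximation above, and put $t=\delta\nu$.
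\end{proof}

For coefficients in $\K$, the first assertion below is Evertse's theorem on sums of $S$-units~\cite{Ev}. We need it for coefficients in $\K[\xi]$.

\begin{lem}\label{lem:free}
Let $c_1,\ldots,c_r\in\K[\xi]\setminus\{0\}$, and let $u_1,\ldots,u_r\in\Gamma$ be distinct modulo $U$. Then
\[
v(c_1u_1+\cdots+c_ru_r)=\min_iv(u_i).
\]
Moreover $\K[\xi]$ and $\hE$ are linearly disjoint over $\K$.
\end{lem}

\begin{proof}
We use induction on $r$, for all scales simultaneously. The case $r=1$ is clear. For $r\geq2$ we may assume that $u_1=1$ and $|u_i|\leq1$. We have to show that $g\coloneqq\sum c_iu_i$ satisfies $v(g)=0$. By Northcott's theorem $\nu'\coloneqq\max h(u_i)$ is infinite. Since $\nu'=O(\nu)$, the assertion at the scale $\nu'$ implies that at $\nu$. So we assume $\nu=\nu'$.

Put $i$ and $j$ in the same class if $\hh(u_i/u_j)=0$. There are at least two classes. For each class $I$ choose $u_I$ among the $u_i$ $(i\in I)$, taking $u_I=1$ if $1\in I$. Then $g=\sum_Ig_Iu_I$ with $g_I\coloneqq\sum_{i\in I}c_iu_i/u_I$, and $v(g_I)=0$ by induction.

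Suppose that $v(g)>0$. Apply Lemma~\ref{lem:approx}(ii) with $W\coloneqq2rN^2+1$ and $\delta<v(g)/W$. The elements $g_I'\coloneqq\sum_{i\in I}c_i'u_i/u_I$ satisfy
\[
v(g_I')=0,\qquad v\Bigl(\sum_Ig_I'u_I\Bigr)\geq W\delta.
\]
Let $Y$ be the $\K$-span of the $x_n$. Let $\Delta'$ consist of $1$ and all $\gamma u_i/u_I$ with $\gamma\in\Delta$ and $i\in I$, for all classes $I$. Then $g_I'\in YB_1(\Delta')$ and $\#\Delta'\leq mr+1$. With $J\coloneqq J(mr+1)$, every $b\in YB_J(\Delta')$ satisfies
\[
\hh(b)\leq\bigl(N+Jm(mr+1)\bigr)\delta,
\]
where the constant does not depend on $\delta$. Since $\hh(u_I/u_{I'})>0$ for $I\neq I'$, Lemma~\ref{lem:unit} shows that the sum $\sum_Iu_IYB_J(\Delta')$ is direct when $\delta$ is small. Lemma~\ref{lem:key}, applied to the spaces $u_IY$ with the class of $1$ listed first, gives $W\delta\leq2rN^2\delta$. This contradiction proves the first assertion.

Now let $c_1,\ldots,c_r$ be linearly independent over $\K$, and let $z_1,\ldots,z_r\in\K[\Gamma]$. Expanding the $z_i$ in representatives of $\Gamma/U$ and using the first assertion, we get $v(\sum c_iz_i)=\min v(z_i)$. This equality extends to $z_i\in E$ by clearing denominators, and to $z_i\in\hE$ by continuity. Hence the $c_i$ are linearly independent over $\hE$.
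\end{proof}

\subsection{Proof of Theorem \ref{thm:relations}}

\begin{proof}[Proof of Theorem \ref{thm:relations}]
Let $V$ be the smallest closed subvariety of $\cG$ over $\Qbar$ containing $\xi$. It is geometrically irreducible, and $V\neq\cG$ by assumption. Its stabilizer is therefore a proper algebraic subgroup of $\cG$. The quotient by the stabilizer is a nontrivial connected commutative linear group, hence a product of copies of $\mathbb G_a$ and $\mathbb G_m$. So there is a nontrivial homomorphism $\chi$ over $\Qbar$ from $\cG$ to $\mathbb G_a$ or $\mathbb G_m$ which is trivial on the stabilizer. It is a linear form in the first $p$ coordinates or a Laurent monomial in the last $q$. We show that $\chi(\xi)$ is algebraic. Choose $\K$ so that $V$ and $\chi$ are also defined over it.

First we prove that, at every scale $\nu$, there is $\tau\in\cG(\overline E)$ with $A(\nu)\tau\in V$. Let $P_1,P_2,\ldots\in\K[\cG]$ generate the ideal of $V$. Write
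\[
P_i(A(\nu)\,g)=\sum_jx_jP_{i,j}(g),
\]
where $P_{i,j}\in E[\cG]$ and the $x_j\in F$ are linearly independent over $E$. The left-hand side vanishes at $g=T(\nu)\in\cG(\hE)$. By Lemma~\ref{lem:disjoint}, so does every $P_{i,j}$. The Nullstellensatz gives a common zero $\tau\in\cG(\overline E)$ of the $P_{i,j}$, as required.

Secondly we make this uniform. A \emph{type} consists of positive integers $r,C$ and polynomials $\Pi_1,\ldots,\Pi_{p+q}\in\K[Y_1,\ldots,Y_r,X]$. Say that a positive integer $n$ has this type if there are $\bm\gamma\in U^r$ and $\tau_n\in\cG(\Qbar)$ such that
\[
h(\bm\gamma)\leq Cn,\qquad A(n)\tau_n\in V,
\]
and each $\Pi_i(\bm\gamma,X)$ is a nonzero polynomial vanishing at the $i$-th coordinate of $\tau_n$. There are countably many types. We claim that finitely many of them suffice for all large $n$. Otherwise choose $n_j\geq j$ having none of the first $j$ types. The preceding paragraph, applied at the scale $(n_j)_j$, gives one type which $n_j$ has for all $j$ in a member of $\cU$. This is absurd.

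For all large $n$, choose $\tau_n$ belonging to one of these finitely many types. The algebraic numbers $\eta_n\coloneqq\chi(A(n)\tau_n)$ then have bounded degree and height $O(n)$.

Finally let $\nu\in{}^*\Z$ be any scale. Then $\tau_\nu\in\cG(\overline E)$, so that $\omega\coloneqq T(\nu)^{-1}\tau_\nu\in\cG(\LL)$ is algebraic over $\hE$. By Lemma~\ref{lem:free}, the transcendence degree of $\xi$ over $\hE(\omega)$ is $\dim V$. Thus $\xi$ is a generic point of $V$ over $\hE(\omega)$. Since $\xi\omega=A(\nu)\tau_\nu\in V$, we get $V\omega\subset V$, and hence $V\omega=V$. Therefore $\eta_\nu=\chi(\xi\omega)=\chi(\xi)$ in $\LL$. As $\nu$ is arbitrary, this means that
\[
\frac1n\log|\eta_n-\chi(\xi)|\to-\infty\qquad(n\to\infty).
\]
Liouville's inequality gives $\eta_{n+1}=\eta_n$ for all large $n$, and so $\chi(\xi)$ is algebraic.
\end{proof}

\section{Proof of Theorem \ref{thm:trans}}\label{sec:4}

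\subsection{Preparation for the proof of Theorem \ref{thm:trans}}

Let $a_1,\ldots,a_s$ be multiplicatively independent. In this subsection we assume only (SP) and \eqref{eq:gap} for $\{R_k\}$. We use the notation \eqref{eq:AT} with $(\cG,\Phi)=(\mathbb G_a,\phi)$ or $(\mathbb G_m,\psi)$, and we suppose that $\xi$ is algebraic, say $\xi\in\K$. At every scale, Lemmas~\ref{lem:disjoint} and \ref{lem:approx} give
\begin{equation}\label{eq:rational}
T(\nu)=A(\nu)^{-1}\xi\in F\cap\hE=E.
\end{equation}
Put $f\coloneqq\phi$ and $\cE(z)\coloneqq z$ in the additive case, and $f\coloneqq\log\psi$ and $\cE\coloneqq\exp$ in the multiplicative case. Thus $f=\sum f_{\m}\X^{\m}\in\K[[\X]]$ is a nonzero convergent series without constant term, and $\Phi=\cE(f)$.

The group $\Lambda\coloneqq\{n\in{}^*\Z\mid n=O(\nu)\}/\Z$ is an ordered $\Q$-vector space. We write $\bar n$ for the class of $n$. Since the height is comparable to a norm on $U\cong\Z^s$, taking exponents identifies $\Gamma/U$ with $\Lambda^s$. Choose a representative $\gamma_{\br}\in\Gamma$ of each $\br\in\Lambda^s$. Let $\cA$ be the completion of $\K[\Gamma]$ with respect to $v$. It is an integral domain containing the closure of $\K[\Gamma]$ in $\LL$. By Lemma~\ref{lem:free}, each $z\in\cA$ is uniquely a convergent series
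\[
z=\sum_{\br\in\Lambda^s}z_{\br},\qquad z_{\br}\in\K\gamma_{\br},
\]
and $v(z)=\min v(z_{\br})$. The \emph{support} of $z$ is the set of $\br$ with $z_{\br}\neq0$.

Let $\cR_\nu$ be the set of all $R_k$ $(k\in{}^*\N)$ with $R_k\geq\nu$ and $R_k=O(\nu)$. For $W\geq2$ it has $O(\log W)$ elements up to $W\nu$, by (SP). Its elements are distinct in $\Lambda$, by \eqref{eq:gap}. For $X\subset\cR_\nu$ put
\[
\Sigma(X)\coloneqq\sum_{n\in X}f(\ba^n)\in\cA.
\]
The proof of Lemma~\ref{lem:approx} shows that $T(\nu)=\cE(\Sigma(\cR_\nu))$.

\begin{lem}\label{lem:nonzero}
We have $\Sigma(X)\neq0$ for every nonempty $X\subset\cR_\nu$, and $\cR_\nu$ is infinite.
\end{lem}

\begin{proof}
Let $n\coloneqq\min X$, and take $\m$ of least total degree with $f_{\m}\neq0$. Comparing sums of coordinates, we see that $f_{\m}\ba^{n\m}$ is the only term of index $\bar n\m$. Hence $\Sigma(X)\neq0$.

If $\cR_\nu$ were finite, then $\cR_{W\nu}$ would be empty for some real $W\geq1$. So $T(W\nu)$ would be the neutral element in $\LL$, and hence in ${}^*\C$ by \eqref{eq:rational}. But $T(W\nu)=T(\nu')$, where $\nu'$ is the least $R_k\geq W\nu$ with $k\in{}^*\N$. This contradicts the first assertion at the scale $\nu'$.
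\end{proof}

A \emph{line} means a one-dimensional subspace of $\Lambda$. For a line $\ell$ put $X_\ell\coloneqq\{n\in\cR_\nu\mid\bar n\in\ell\}$. The support of $\Sigma(X_\ell)$ lies in $\ell^s\setminus\{\0\}$, and these sets are disjoint for distinct lines.

\begin{lem}\label{lem:lines}
Only finitely many of the sets $X_\ell$ are nonempty.
\end{lem}

\begin{proof}
A linear form $\lambda\colon\Lambda^s\to\Q$ defines a continuous derivation $z\mapsto\sum\lambda(\br)z_{\br}$ of $\cA$. Let $D_1,D_2,\ldots$ be such derivations and put $\Sigma\coloneqq\Sigma(\cR_\nu)$. By \eqref{eq:rational}, $T(\nu)=P/Q$ with $P,Q\in\K[\Gamma]$. Let $C$ bound $|v|$ on the nonzero terms of $P$ and $Q$. Put $M\coloneqq Q^2$ in the additive case and $M\coloneqq PQ$ in the multiplicative case. Then $M^nD_n\cdots D_1\Sigma=P_n$, where
\[
P_1=QD_1P-PD_1Q,\qquad P_{n+1}=MD_{n+1}P_n-nP_nD_{n+1}M.
\]
All nonzero terms of $P_n$ and $M^n$ satisfy $|v|\leq2Cn$. Hence
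\begin{equation}\label{eq:mult}
D_n\cdots D_1\Sigma=0\quad\text{or}\quad v(D_n\cdots D_1\Sigma)\leq4Cn.
\end{equation}

For large $W$, let $\ell_1,\ldots,\ell_n$ be the lines of the elements of $\cR_\nu$ up to $W\nu$, so that $n=O(\log W)$. Suppose that $X_\ell\neq\emptyset$ for another line $\ell$. By Lemma~\ref{lem:nonzero} we can take $\br$ in the support of $\Sigma(X_\ell)$. Let $D_i$ come from a linear form vanishing on $\ell_i^s$ but not at $\br$. Then $D_n\cdots D_1\Sigma$ is nonzero and has valuation at least $W\min_i(-\log|a_i|_{w_0})$. For large $W$ this contradicts \eqref{eq:mult}.
\end{proof}

\begin{rem}\label{rem:sparse}
By Lemmas~\ref{lem:nonzero} and \ref{lem:lines}, two elements of $\cR_\nu$ lie on one line. So some equation $R_{k'}=cR_k+d$ with $c,d\in\Q$ has infinitely many solutions with $k\neq k'$. If no such equation exists, then \eqref{eq:gap} holds automatically. In that case the argument of Section~\ref{sec:2} proves the independence of \eqref{eq:family} under (SP) alone.
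\end{rem}

\begin{lem}\label{lem:parts}
Suppose that $X_\ell\neq\emptyset$. Then $\Sigma(X_\ell)=f_\ell(\ba^{N_\ell})$, where $\bar N_\ell$ is a positive element of $\ell$ and $f_\ell\in\K[[\X]]$ is a convergent series without constant term such that $\cE(f_\ell)\in\K(\X)$.
\end{lem}

\begin{proof}
In $\cG$, the element $T(\nu)$ is the product of the finitely many $T_\ell\coloneqq\cE(\Sigma(X_\ell))$. The positive halves of the lines concerned generate a pointed rational polyhedral cone. Let $\ell$ give an extreme ray. There is a linear form $\lambda\colon\Lambda\to\Q$ which vanishes on $\ell$ and is positive on the other half-lines. Give $\br\in\Lambda^s$ the weight $\sum_i\lambda(r_i)$. All terms of $T(\nu)$ have nonnegative weight, and its part of weight zero is $T_\ell$. Comparing in $QT(\nu)=P$ the parts of the least weight occurring in $Q$, we see that $T_\ell\in E$. Removing $T_\ell$ from the product and repeating, we obtain $T_\ell\in E$ for every $\ell$.

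Write $Q'T_\ell=P'$ with $P',Q'\in\K[\Gamma]$ and $Q'\neq0$. Split this equation according to the cosets of $\ell^s$ and multiply by an element of $\Gamma$. We may thus assume that $P'$ and $Q'$ are supported in $\ell^s$, hence in $(\Z\bar N_\ell)^s$ for some positive $\bar N_\ell\in\ell$. Splitting according to the cosets of this subgroup shows that $T_\ell$ is supported in it too. Its indices are nonnegative vectors. So $T_\ell$ is the value at $\ba^{N_\ell}$ of a formal power series which is a rational function. Such a series is regular at the origin (see \cite[Lemma~3.1]{IT}), and the lemma follows.
\end{proof}

From now on we fix logarithms of the $a_i$, so that $\ba^t$ is defined for real $t$.

\begin{lem}\label{lem:unique}
Let $\theta>1$ and let $b$ be a positive integer. There is $C>0$ with the following property. Suppose that real sequences $t_j,t_j'\geq C$ satisfy $t_{j+1}\geq\theta t_j$, $t_{j+1}'\geq\theta t_j'$, $bt_0\in\Z$, $bt_0'\in\Z$, and
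\[
\sum_{j\geq0}f(\ba^{t_j})=\sum_{j\geq0}f(\ba^{t_j'}).
\]
Then $t_0=t_0'$.
\end{lem}

\begin{proof}
Otherwise a sequence of counterexamples gives such an equation with infinite $t_0<t_0'$. We work at the scale $t_0$, with $U$ generated by the $a_i^{1/b}$ and $\K$ enlarged accordingly. Let $\mu>0$ be the minimum of $v(\ba^{t_0\m})$ over the $\m$ with $f_{\m}\neq0$. The terms with $j\geq1$ together have valuation at least $\theta\mu$. Hence
\[
v\Bigl(\sum_{\m}f_{\m}\bigl(\ba^{t_0\m}-\epsilon\,\ba^{t_0'\m}\bigr)\Bigr)>\mu,
\]
where $\m$ runs over the finitely many indices attaining $\mu$, and $\epsilon$ is $1$ if $\st(t_0'/t_0)=1$ and $0$ otherwise. If $t_0'-t_0$ is finite, each bracket is a nonzero constant multiple of $\ba^{t_0\m}$. If it is infinite, all the monomials present are distinct modulo $U$. In both cases Lemma~\ref{lem:free}, with coefficients in $\K$, shows that the valuation equals $\mu$, a contradiction.
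\end{proof}

\subsection{Proof of Theorem \ref{thm:trans}}

It suffices to find $l\geq1$ and a \emph{rational} $c>1$ such that $R_{k+l}-cR_k$ eventually has period $l$. Indeed, for large $k$ the numbers $c^n(R_{k+l}-R_k)=R_{k+(n+1)l}-R_{k+nl}$ are then nonzero integers for all $n\geq0$, and so $c$ is an integer.

\begin{proof}[Proof under {\rm(LR)}]
Let $l_0$ be the order of the torsion subgroup of the group generated by the nonzero characteristic roots. Take an infinite positive multiple $\kappa$ of $l_0$ and put $\nu\coloneqq R_\kappa$. Then $R_{\kappa+j}\in\cR_\nu$ for all large $j\in\N$. By Lemma~\ref{lem:lines}, each residue class $i$ modulo $l_0$ contains $j<j'$ with $R_{\kappa+j'}=c_iR_{\kappa+j}+d_i$ for some $c_i,d_i\in\Q$. Thus the linear recurrence
\[
n\mapsto R_{nl_0+j'}-c_iR_{nl_0+j}-d_i
\]
has infinitely many zeros. Its nonzero characteristic roots lie in a torsion-free group, so it vanishes for all large $n$ by the Skolem--Mahler--Lech theorem. Since $R_k^{1/k}\to\rho$, we have $c_i=\rho^{j'-j}$. Let $l$ be a common multiple of the $l_0$ differences $j'-j$. Then $c\coloneqq\rho^l$ is rational. Iterating the relations, we see that $R_{k+l}-cR_k$ depends only on $k$ modulo $l_0$ for large $k$.
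\end{proof}

\begin{proof}[Proof under {\rm(HG)}]
Fix $\theta>1$ with $R_{k+1}\geq\theta^2R_k$ for large $k$. We choose $\cU$ to be idempotent for addition (see \cite{HS} for the existence). This means that $\cQ\in\cU$ if and only if $\{j\mid\cQ-j\in\cU\}\in\cU$, and it implies that $\cU$ is nonprincipal. Let $\kappa\in{}^*\Z$ be the class of the sequence $(n+j_0)_n$, where $j_0\in\N$. For any $\cQ\subset\N$ we then have
\begin{equation}\label{eq:recurrence}
\kappa\in{}^*\cQ\quad\Longrightarrow\quad\kappa+j\in{}^*\cQ\ \text{ for infinitely many }j\in\N.
\end{equation}
Put $\nu\coloneqq R_\kappa$. By (HG) and Lemma~\ref{lem:nonzero}, $\cR_\nu=\{R_{\kappa+j}\mid j\in\N\}$. By Lemma~\ref{lem:lines} we may increase $j_0$ so that each nonempty $X_\ell$ is infinite. Below $\ell$ runs over the finitely many lines with $X_\ell\neq\emptyset$.

First we show that the exponents on each line follow a periodic pattern. Take $f_\ell$ and $N_\ell$ as in Lemma~\ref{lem:parts}, and a real $C>1$ with $\nu/C\leq N_\ell\leq C\nu$. Let $\cQ$ be the set of large $k$ for which there are integers $N_{\ell,k}\in[R_k/C,CR_k]$ with
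\begin{equation}\label{eq:exact}
\sum_{j\geq0}f(\ba^{R_{k+j}})=\sum_\ell f_\ell(\ba^{N_{\ell,k}}).
\end{equation}
For $k=\kappa$ and $N_{\ell,\kappa}=N_\ell$, the images of the two sides under $\cE$ lie in $F$ and agree in $\LL$. They therefore agree in ${}^*\C$. As both sides are infinitesimal, $\kappa\in{}^*\cQ$.

By \eqref{eq:recurrence}, the equation \eqref{eq:exact} holds for infinitely many $k\in\kappa+\N$. Read it in $\cA$. By Lemma~\ref{lem:nonzero}, the left-hand side has a nonzero part on each of our lines. Hence the $\bar N_{\ell,k}$ lie on these lines, one on each, in some order. Choose two such indices $k_1<k_2$ giving the same order, so far apart that every $X_\ell$ meets $[R_{k_1},R_{k_2})$.

Fix $\ell$, and put $N\coloneqq N_{\ell,k_1}$ and $N'\coloneqq N_{\ell,k_2}$. Let $n_0<n_1<\cdots$ be the elements of $\cR_\nu$ which are at least $R_{k_1}$ and lie on the common line of $\bar N$ and $\bar N'$. Let $n_g$ be the first of them which is at least $R_{k_2}$, so that $g\geq1$. Write
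\[
n_m=c_mN+d_m,\qquad n_{m+g}=c_m'N'+d_m'\qquad(m\geq0)
\]
with rational coefficients. The sequences $c_m$ and $c_m'$ are positive and increase strictly to infinity. Comparing coefficients in the parts of \eqref{eq:exact} on this line, we get the identities of formal series with rational exponents
\begin{equation}\label{eq:formal}
f_\ell(\X)=\sum_{m\geq0}f(\ba^{d_m}\X^{c_m})=\sum_{m\geq0}f(\ba^{d_m'}\X^{c_m'}),
\end{equation}
where products and powers are taken componentwise. The terms of least total degree give $c_0=c_0'$ and, since $|a_i|<1$, also $d_0=d_0'$. Cancelling and repeating, we obtain $c_m=c_m'$ and $d_m=d_m'$ for all $m$.

We can write $N'-x=c(N-x)$ with $x\in\Q$ and $c=c_g/c_0>1$. Put $e_m\coloneqq d_m+c_mx$. Then $n_m=c_m(N-x)+e_m$ and $n_{m+g}=cc_m(N-x)+e_m$. As $N$ is infinite,
\begin{equation}\label{eq:periodic}
c_{m+g}=cc_m,\qquad e_{m+g}=e_m,\qquad n_{m+g}-e_m=c(n_m-e_m).
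\end{equation}
In particular the first identity in \eqref{eq:formal} converges absolutely at $\X=\ba^t$ for all large real $t$, and gives
\begin{equation}\label{eq:analytic}
f_\ell(\ba^t)=\sum_{m\geq0}f(\ba^{c_m(t-x)+e_m}).
\end{equation}

Secondly we put the lines together. The real numbers $r_j\coloneqq\st(R_{k_1+j}/\nu)$ $(j\in\N)$ satisfy $r_{j+1}\geq\theta^2r_j$. By \eqref{eq:periodic} they form a finite union of geometric progressions, with one ratio for each line. Two progressions with multiplicatively independent ratios would contain terms whose quotient lies strictly between $1$ and $\theta^2$. Hence the ratios have a common power. Replacing each $g$ by a multiple, we may assume that \eqref{eq:periodic} holds with the same $c$ on all lines.

Multiplication by $c$ now maps $\{r_j\}$ increasingly onto a subset with finite complement. So there are $l\geq1$ and $j_1$ with $r_{j+l}=cr_j$ for $j\geq j_1$. For such $j$, if $R_{k_1+j}=n_m$ on some line, then $R_{k_1+j+l}=n_{m+g}$. Substitute \eqref{eq:analytic} into \eqref{eq:exact} for $k=k_1$, and cancel the terms belonging to $R_{k_1+j}$ with $j<j_1$. We obtain rational numbers $\tilde e_0,\ldots,\tilde e_{l-1}$ such that the sequence
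\[
t_{j+nl}\coloneqq c^n(R_{k+j}-\tilde e_j)+\tilde e_j\qquad(0\leq j<l,\ n\geq0)
\]
satisfies
\begin{equation}\label{eq:final}
t_l=R_{k+l},\qquad\sum_{j\geq0}f(\ba^{R_{k+j}})=\sum_{j\geq0}f(\ba^{t_j})
\end{equation}
for $k=k_1+j_1$. These are equalities in ${}^*\C$. Hence they hold for arbitrarily large ordinary integers $k$.

Finally fix such an integer $k$, sufficiently large. We have $t_{j+nl}=c^nR_{k+j}(1+O(1/R_k))$ uniformly for $0\leq j\leq l$ and $n\geq0$. So $t_{j+1}\geq\theta t_j$ for all $j$. Let $b$ be a common denominator of $c$ and the numbers $(1-c)\tilde e_j$. It does not depend on $k$.

We prove $t_j=R_{k+j}$ by induction on $j$. This is clear for $j<l$. Let $j\geq l$ and assume it for all smaller indices. Then $t_{j-l}$ is an integer, and so $bt_j\in\Z$. Cancel the first $j$ terms on both sides of \eqref{eq:final}. Lemma~\ref{lem:unique} gives $t_j=R_{k+j}$, which completes the induction. Therefore $R_{k+j+l}-cR_{k+j}$ has period $l$ for $j\geq0$, and the theorem is proved.
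\end{proof}

\end{document}
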